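# Skew enrichments and skew actions without the tensoredness hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campbell proved that the skew $\mathcal V$-categories with all copowers are equivalent to the hommed skew $\mathcal V$-actegories. We remove the assumption that copowers exist. Over a presentable base satisfying a weak closedness condition, all small skew $\mathcal V$-categories are biequivalent to marked hommed skew actegories. Each also has a universal full embedding in a hommed skew actegory preserving any prescribed set of its copowers. The closedness condition is necessary as well as sufficient when the initial object of $\mathcal V$ is absorbing. Over an arbitrary base, Campbell's equivalence extends to a bireflection with fully faithful unit.

## 1. Introduction

Throughout, $(\mathcal V,\otimes,I,a,l,r)$ is a left skew-monoidal category. It is *closed* if each $-\otimes Y$ has a right adjoint. Categories are locally small, and we assume global choice.

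We use the definitions of [C]. A *skew $\mathcal V$-category* $\mathcal A$ consists of a category $\mathcal A_0$, a functor $\underline{\mathcal A}:\mathcal A_0^{op}\times\mathcal A_0\to\mathcal V$, and natural composition and unit maps $M,j$ with
$$M(M\otimes1)=M(1\otimes M)a,\qquad M(j\otimes 1)=l,\qquad M(1\otimes j)r=1.$$
An *embedding* is a $\mathcal V$-functor that is invertible on hom-sets and on hom-objects.

A *skew $\mathcal V$-actegory* has an action $*$ with coherent maps $(X\otimes Y)*A\to X*(Y*A)$ and $I*A\to A$. It is *hommed* if each $-*A$ has a right adjoint. Morphisms of actegories have structure maps $X*FA\to F(X*A)$, and are *strong* if these are invertible.

A *copower* of $A$ by $X$ is a map $\eta:X\to\underline{\mathcal A}(A,C)$ inducing bijections
$$\mathcal A_0(C,B)\cong\mathcal V(X,\underline{\mathcal A}(A,B))\quad\text{for all }B.$$
Only this one-dimensional universal property is required.

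### Previous results

**Campbell's theorem** [C, §4]. *Hommed skew $\mathcal V$-actegories are 2-equivalent over $\mathbf{Cat}$ to skew $\mathcal V$-categories with all copowers.*

Here $X*A$ is the copower, and strong morphisms correspond to copower-preserving $\mathcal V$-functors. The theorem extends the classical correspondence [GP, JK]. For monoidal $\mathcal V$, ordinary $\mathcal V$-categories with copowers correspond to the hommed actions with $I*A\to A$ invertible [C, MPP].

For enriched categories that lack copowers, the best results I know are these.

* For monoidal closed $\mathcal V$, Morrison, Penneys and Plavnik [MPP] construct a tensored completion.
* For presentable monoidal $\mathcal V$ with $\otimes$ cocontinuous in both variables, Reutter and Zetto [RZ] identify enriched categories with marked module categories, even $\infty$-categorically. See also [H].
* Completions under fully enriched weighted colimits are treated in [K], and in great generality in [AM].
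* Presheaves over a skew base are studied in [S, GL], for enriched categories without a separate category $\mathcal A_0$.

A completion under fully enriched tensors cannot extend Campbell's correspondence, because it cannot always preserve the copowers already present (Example 7.1). Moreover, Campbell's reduction of skew enrichment to enrichment in the usual sense [C, §2] requires $l$ to be invertible, and the resulting base is still skew.

### New results

Call $\mathcal V$ *presentable* if it is locally presentable and $\otimes$ is accessible. Let $\mathcal V^I$ be the category of *$I$-modules*, that is, algebras $\xi:X\otimes I\to X$ for the monad $T=-\otimes I$ [LS]. A *bimorphism* of $I$-modules is a map $f:X\otimes Y\to Z$ with
$$f(\xi\otimes1)=f(1\otimes l)a,\qquad \xi(f\otimes 1)=f(1\otimes\xi)a.$$
Call $\mathcal V$ *module-closed* if every functor $\mathrm{Bim}(-,Y;Z):(\mathcal V^I)^{op}\to\mathbf{Set}$ is representable. For presentable $\mathcal V$ this is strictly weaker than closedness, and the two agree when $r$ is invertible (Example 7.2).

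**Theorem A.** *For every skew-monoidal $\mathcal V$ there is an ordinary multicategory $\mathbb S(\mathcal V)$ and an isomorphism of 2-categories*
$$\mathcal V\text{-}\mathbf{SkCat}\cong\mathbb S(\mathcal V)\text{-}\mathbf{Cat}.$$
*If $\mathcal V$ is presentable and module-closed, then $\mathbb S(\mathcal V)$ is presentable and closed.*

A small skew $\mathcal V$-category $\mathcal A$ therefore has a category $\mathrm{Mod}(\mathcal A)$ of left modules with values in $\mathbb S(\mathcal V)$. A *marked hommed skew actegory* is a hommed skew actegory $\mathcal M$ with complete underlying category, together with a small full subcategory $\mathcal A$ such that:

* **(M1)** $\mathcal M$ is the closure of $\mathcal A$ under small limits.
* **(M2)** The restricted hom $m\mapsto\mathcal M(m,-)|_{\mathcal A}$ takes small limits to colimits in $\mathrm{Mod}(\mathcal A)$.

If $\mathcal V$ is presentable and $\otimes$ is cocontinuous in each variable, (M2) just says that $\mathcal M_0(-,A)$ and $\underline{\mathcal M}(-,A)$ take limits to colimits for $A\in\mathcal A$. Morphisms are actegory morphisms preserving small limits and marked objects, and 2-cells are all actegory transformations.

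**Theorem B (main theorem).** *Let $\mathcal V$ be presentable, and consider these statements.*

1. *$\mathcal V$ is module-closed.*
2. *The assignment $(\mathcal M,\mathcal A)\mapsto\mathcal A$ is a biequivalence from marked hommed skew $\mathcal V$-actegories to all small skew $\mathcal V$-categories. The inclusion $\mathcal A\to\mathcal M$ preserves every copower that exists in $\mathcal A$.*
3. *For every small skew $\mathcal V$-category $\mathcal A$ and set $\Phi$ of copowers in it, there is a $\Phi$-preserving embedding of $\mathcal A$ in a hommed skew actegory $\mathcal A[\Phi]$ with the following property. For every hommed skew actegory $\mathcal B$, restriction is an equivalence*
$$\{\text{strong morphisms }\mathcal A[\Phi]\to\mathcal B\}\simeq\{\Phi\text{-preserving }\mathcal V\text{-functors }\mathcal A\to\mathcal B\}.$$
4. *Every small skew $\mathcal V$-category embeds in some hommed skew actegory.*

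*Then (1) implies (2), (3) and (4). If the initial object is absorbing, meaning $0\otimes X\cong0\cong X\otimes0$ for all $X$, then all four statements are equivalent.*

*For monoidal $\mathcal V$, the same holds for ordinary $\mathcal V$-categories, using $\mathcal V$-valued modules and actions with $I*A\to A$ invertible.*

In (2), $\mathcal A$ has all copowers exactly when it is closed, up to isomorphism, under the action of $\mathcal M$. The restricted action is then Campbell's. To my knowledge, (2), (3) and the converse are new even for monoidal bases.

The last theorem has no hypothesis on $\mathcal V$. As in [C, §4], we choose a universe in which $\mathcal V$ and the categories acted on are small. A *skew proactegory* is a category with sets $P(X,A;B)$ and coherent composition and unit maps. By [C, §4], skew $\mathcal V$-categories are those with each $P(-,A;B)$ representable, and skew actegories are those with each $P(X,A;-)$ representable. A *copower* in a proactegory is a representation of $P(X,A;-)$.

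**Theorem C.** *Let $\mathcal V$ be any skew-monoidal category. Skew $\mathcal V$-actegories and strong morphisms are bireflective in skew $\mathcal V$-proactegories and copower-preserving morphisms. Each unit is bijective on hom-sets and on the sets $P(X,A;B)$.*

*In particular, every skew $\mathcal V$-category $\mathcal A$ has a universal copower-preserving full embedding $J$ in a skew actegory $\mathcal M$, and*
$$\mathcal M(X*JA,JB)\cong\mathcal V(X,\underline{\mathcal A}(A,B)).$$
*It is an equivalence exactly when $\mathcal A$ has all copowers.*

Thus Campbell's correspondence is the restriction of this reflection to the skew $\mathcal V$-categories that it fixes. We use his results as input and do not reprove them.

## 2. Skew enrichment as ordinary enrichment

Multicategories are non-symmetric. We write $\mathbb M_1$ for the category of unary maps of $\mathbb M$, and $\Gamma,\Delta$ for lists of objects. Composites are written as terms in which each variable occurs once, in order.

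We call $\mathbb M$ *presentable* if $\mathbb M_1$ is locally presentable and, for each $n\ge0$, there is an accessible functor $T_n:\mathbb M_1^n\to\mathbb M_1$ with
$$\mathbb M(X_1,\dots,X_n;Z)\cong\mathbb M_1(T_n(X_1,\dots,X_n),Z)$$
naturally. Each $\mathbb M(\Gamma;-)$ then preserves limits. We call $\mathbb M$ *closed* if there are maps $\mathrm{ev}:([Y,Z],Y)\to Z$ inducing bijections $\mathbb M(\Gamma;[Y,Z])\cong\mathbb M(\Gamma,Y;Z)$.

An $\mathbb M$-category has hom-objects $\mathcal A(A,B)$, an associative binary composition $g\circ f$, and nullary identities. Its underlying category has $\mathcal A_0(A,B)=\mathbb M(\,;\mathcal A(A,B))$. A natural transformation $F\Rightarrow G$ has nullary components with $\theta_B\circ Ff=Gf\circ\theta_A$. A *copower* is a map $\eta:Y\to\mathcal A(A,C)$ such that $g\mapsto g\circ\eta(y)$ is a bijection $\mathcal A_0(C,B)\to\mathbb M(Y;\mathcal A(A,B))$ for all $B$.

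### The construction

We combine Garner's idea of pairing a set with an object of $\mathcal V$, reported in [C, §2], with the $I$-modules of [LS].

For $n\geq1$, a *tight multimap* $(X_1,\dots,X_n)\to Z$ is a morphism of $\mathcal V$ from the left-bracketed product $(\cdots(X_1\otimes X_2)\cdots)\otimes X_n$ to $Z$. Tight multimaps have an associative and unital substitution, defined using $a$ [BL]. For example, $f(x,g(y,z))$ is $f(1\otimes g)a$. Write $i\cdot x$ for $l:I\otimes X\to X$. Naturality of $l$ and the axiom $la=l\otimes1$ give
$$f(i\cdot x_1,x_2,\dots,x_n)=i\cdot f(x_1,\dots,x_n)\tag{2.1}$$
for every tight $f$.

Define a multicategory $\mathbb G$ whose objects are pairs $X=(X_s,X_w)$ of a set and an object of $\mathcal V$. A *pattern* for $(X_1,\dots,X_n)$ places in each position $k$ either an element of $(X_k)_s$ or a variable of type $(X_k)_w$. A multimap to $Z$ assigns:

* to each pattern without variables, an element of $Z_s$;
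* to each other pattern, a tight multimap from the types of its variables to $Z_w$.

To compose, evaluate each inner multimap on its part of the pattern. Each gives an element or a tight multimap, so together they determine a pattern for the outer multimap, into which we substitute. The multicategory axioms follow from those for tight substitution.

The object $U=(\{1\},I)$ is a monoid in $\mathbb G$, with unit $1$ and with $i\cdot i'$ given by $l_I$. Associativity is (2.1). As for any monoid, $U$-bimodules form a multicategory. Its multimaps are the *multilinear* ones, which satisfy
$$u\cdot f(x_1,\dots)=f(u\cdot x_1,\dots),\qquad f(\dots,x_n\cdot u)=f(\dots,x_n)\cdot u,$$
$$f(\dots,x_k\cdot u,x_{k+1},\dots)=f(\dots,x_k,u\cdot x_{k+1},\dots).$$
For $n=0$ the condition is $u\cdot f=f\cdot u$.

Let $\mathbb S=\mathbb S(\mathcal V)$ be the full submulticategory of bimodules $X$ such that:

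* **(a)** the left action $I\otimes X_w\to X_w$ is $l$;
* **(b)** the right action $\xi:X_w\otimes I\to X_w$ satisfies $\xi r=1$;
* **(c)** $i\cdot s=s\cdot i$ as maps $I\to X_w$, for every $s\in X_s$.

It contains $U$, since $l_Ir_I=1$. By (2.1), an object amounts to a set $X_s$, an $I$-module $X_w$, and $I$-module maps $\omega_s:I\to X_w$ for $s\in X_s$, where $\omega_s(i)=s\cdot i$. Indeed,
$$\mathbb S_1\cong\mathbf{Set}\downarrow\mathcal V^I(I,-).\tag{2.2}$$
The nullary maps into $X$ are the elements of $X_s$. For an $I$-module $H$, put $H^\circ=(\emptyset,H)$. Then
$$\mathbb S(H^\circ;Z)=\mathcal V^I(H,Z_w),\qquad \mathbb S(H_1^\circ,H_2^\circ;H_3^\circ)=\mathrm{Bim}(H_1,H_2;H_3).\tag{2.3}$$

**Proposition 2.1.** *There is an isomorphism $\mathcal V\text{-}\mathbf{SkCat}\cong\mathbb S\text{-}\mathbf{Cat}$. Under it, copowers by $X\in\mathcal V$ correspond to copowers by $(TX)^\circ$.*

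*Proof.* Write the homs of a $\mathbb G$-category as $(\mathcal A_0(A,B),\underline{\mathcal A}(A,B))$. Composition has four kinds of component: composition in $\mathcal A_0$, maps $\underline{\mathcal A}(1,g)$, maps $\underline{\mathcal A}(f,1)$, and $M$. Together with the unit laws, associativity says the following, according to the number of variables in the pattern.

* No variables: $\mathcal A_0$ is a category.
* One variable: $\underline{\mathcal A}$ is a bifunctor.
* Two variables: $M$ is natural in its three arguments.
* Three variables: $M(M\otimes1)=M(1\otimes M)a$.

Given an $\mathbb S$-category, put $j(i)=i\cdot1_A=1_A\cdot i$. Multilinearity of composition gives
$$i\cdot x=j(i)\circ x,\qquad x\cdot i=x\circ j(i),\tag{2.4}$$
whether $x$ is an element or a variable. Conditions (a), (b) and (c) thus become the left unit axiom, the right unit axiom and naturality of $j$.

Conversely, in a skew $\mathcal V$-category we have $j(i)\circ j(i')=i\cdot j(i')=j(i\cdot i')$. So $(1_A,j)$ is a monoid map from $U$ to the endomorphism monoid of $A$ in $\mathbb G$. Hence (2.4) defines bimodule structures for which composition and identities are multilinear, and (a)–(c) hold. The two constructions are mutually inverse.

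A $\mathbb G$-functor is a functor together with natural maps on hom-objects that preserve $M$. By (2.4), it preserves the bimodule structures exactly when it preserves $j$. The equation $\theta_B\circ Ff=Gf\circ\theta_A$ is ordinary naturality when $f$ is an element, and $\mathcal V$-naturality when $f$ is a variable.

The last assertion follows from the natural bijection $\mathbb S((TX)^\circ;Z)\cong\mathcal V(X,Z_w)$. ∎

We use the following standard facts [AR, MP]. Accessible categories and functors are closed under small products, comma objects, inserters, equifiers and inverters. A complete accessible category is locally presentable. If $\mathcal C$ is locally presentable, then every continuous functor $\mathcal C^{op}\to\mathbf{Set}$ and every continuous accessible functor $\mathcal C\to\mathbf{Set}$ is representable.

**Proposition 2.2.** *If $\mathcal V$ is presentable, so is $\mathbb S$.*

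*Proof.* The monad $T$ is accessible, so $\mathcal V^I$ is locally presentable. By (2.2), so is $\mathbb S_1$, and the forgetful functor $\mathbb S_1\to\mathbf{Set}\times\mathcal V$ is accessible and creates limits. Multilinearity gives an equalizer
$$\mathbb S(X_1,\dots,X_n;Z)\to\mathbb G(X_1,\dots,X_n;Z)\rightrightarrows\prod_{k=0}^n\mathbb G(X_1,\dots,X_k,U,X_{k+1},\dots,X_n;Z),$$
natural in all the objects of $\mathbb S_1$ involved.

Each $\mathbb G$-term is a small product of sets of the form $Z_s$ or $\mathcal V(W,Z_w)$. The equalizer is therefore continuous and accessible in $Z$, and so is represented by some $T_n(X_1,\dots,X_n)$.

Choose $\kappa$ such that $\otimes$ and the forgetful functor preserve $\kappa$-filtered colimits. Each $\mathbb G$-term takes $\kappa$-filtered colimits in $X_k$ to limits, and hence so does the equalizer. Thus $T_n$ preserves $\kappa$-filtered colimits in each variable, and is accessible. ∎

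If $\otimes$ is cocontinuous in each variable, the last argument applies to all small colimits. Colimits of modules, as defined in §3, are then computed pointwise in $\mathbf{Set}\times\mathcal V$. This gives the simplified form of (M2) stated in §1.

**Proposition 2.3.** *If $\mathcal V$ is presentable and module-closed, then $\mathbb S$ is closed.*

*Proof.* A left-bracketed product $W$ of $I$-modules is an $I$-module through its last factor [LS]. Call a $\mathbb G$-multimap between objects of $\mathbb S$ *right linear* if each of its components $W\to Z_w$ is an $I$-module map.

Right linear maps are closed under composition, because the last variable of a composite feeds into the last variable of the outer map. Multilinear maps are right linear, because (c) lets a factor $i$ move past any elements of the pattern.

Fix $Y,Z\in\mathbb S$, and put $E(H)=\mathbb S(H^\circ,Y;Z)$ for $H\in\mathcal V^I$. An element of $E(H)$ consists of $\phi\in\mathrm{Bim}(H,Y_w;Z_w)$ and maps $\phi_t\in\mathcal V^I(H,Z_w)$ for $t\in Y_s$, such that
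$$\phi(h,\omega_t(i))=\phi_t(h)\cdot i\quad\text{in }\mathrm{Bim}(H,I;Z_w).$$
So $E$ is a small limit of representables. Since $\mathcal V^I$ is complete, $E$ is represented by some $K_w$ with universal element $\mathrm{ev}$.

Put $K_s=\mathbb S(Y;Z)$. For $k\in K_s$, let $\omega_k:I\to K_w$ classify the element $i\cdot k(y)$ of $E(I)$. This defines an object $K$ of $\mathbb S$. Extend $\mathrm{ev}$ by $\mathrm{ev}(k,y)=k(y)$. The result is a multilinear map $(K,Y)\to Z$, because each $k$ is a bimodule map and
$$\mathrm{ev}(\omega_k(i),y)=i\cdot k(y)=k(i\cdot y).$$
By the definitions of $K_w$ and $K_s$, a right linear map $g:\Gamma\to K$ is determined by $\mathrm{ev}(g(\gamma),y)$.

Now let $f\in\mathbb S(\Gamma,Y;Z)$, and fix a pattern for $\Gamma$. If the pattern has no variables, $f$ restricts to an element of $K_s$. Otherwise let $W$ be the product of the types of its variables. Then $f$ restricts to an element of $E(W)$, which is classified by an $I$-module map $W\to K_w$. In both cases the restriction is multilinear because $f$ is, using (c) to move $i$ past elements. We obtain a right linear $g:\Gamma\to K$ with $\mathrm{ev}(g(\gamma),y)=f(\gamma,y)$.

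The two sides of each multilinearity equation for $g$ are right linear. They have the same composite with $\mathrm{ev}$, because $f$ and $\mathrm{ev}$ are multilinear. For instance,
$$\mathrm{ev}(g(\dots,x_n\cdot u),y)=f(\dots,x_n,u\cdot y)=\mathrm{ev}(g(\dots,x_n)\cdot u,y).$$
So $g$ is multilinear, and $K=[Y,Z]$. ∎

This proves Theorem A.

## 3. Modules and gluing

In §§3–5, $\mathbb M$ is any presentable closed multicategory.

**Lemma 3.1.** *Consider structures consisting of a small family of objects of $\mathbb M$ (sorts) and a small family of multimaps (operations). The inputs of an operation are sorts or fixed objects, and its output is a sort. Impose a set of axioms of the following kinds:*

* *equations between composites of operations and fixed multimaps;*
* *invertibility of a map $\mathbb M(\Gamma;S)\to\mathbb M(\Delta;S')$ that is natural in the structure, where $S,S'$ are sorts and $\Gamma,\Delta$ are fixed.*

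*Then the category of structures, with families of unary maps preserving the operations as morphisms, is locally presentable. Limits are computed sortwise.*

*Proof.* Using the functors $T_n$, this category is obtained from a power of $\mathbb M_1$ by inserters, equifiers and inverters of accessible functors. So it is accessible. Each $\mathbb M(\Gamma;-)$ is continuous, so a sortwise limit of structures is again a structure, and is their limit. ∎

Let $\mathcal A$ be a small $\mathbb M$-category. A *module* $N$ consists of objects $NB$ with associative, unital actions $(\mathcal A(B,C),NB)\to NC$, written $g\cdot x$. By Lemma 3.1, $\mathrm{Mod}(\mathcal A)$ is locally presentable.

Let $\mathrm{Mod}(Q,\Gamma;N)$ be the set of families $v:(QB,\Gamma)\to NB$ with $v(g\cdot x,\gamma)=g\cdot v(x,\gamma)$. For empty $\Gamma$ these are the module maps. For the representable module $h_A=\mathcal A(A,-)$, evaluation at $1_A$ gives
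$$\mathrm{Mod}(h_A,\Gamma;N)\cong\mathbb M(\Gamma;NA),\tag{3.1}$$
with inverse $n\mapsto x\cdot n(\gamma)$.

The objects $[Y,NB]$ form a module $[Y,N]$, with action determined by $\mathrm{ev}(g\cdot k,y)=g\cdot\mathrm{ev}(k,y)$. Closedness gives
$$\mathrm{Mod}(Q,\Gamma,Y;N)\cong\mathrm{Mod}(Q,\Gamma;[Y,N]).$$
Iterating this shows that $\mathrm{Mod}(-,\Gamma;N)$ takes colimits to limits.

Call a module *cellular* if it lies in the closure of the $h_A$ under small colimits. Call a module map $N'\to N$ *bijective on points* if each $\mathbb M(\,;N'B)\to\mathbb M(\,;NB)$ is bijective.

**Lemma 3.2.** *Let $Q$ be cellular and $N$ any module.*

1. *There is an object $\{Q,N\}$ with bijections $\mathbb M(\Gamma;\{Q,N\})\cong\mathrm{Mod}(Q,\Gamma;N)$ compatible with substitution. The functor $\{-,N\}$ takes colimits to limits.*
2. *If $N'\to N$ is bijective on points, every map $Q\to N$ lifts uniquely to $N'$.*
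3. *There is a map $N'\to N$, bijective on points, with $N'$ cellular.*

*Proof.* Statements (1) and (2) hold for $Q=h_A$ by (3.1). Both pass to colimits, with $\{\operatorname{colim}Q_i,N\}=\lim\{Q_i,N\}$.

For (3), factor $0\to N$ by the small object argument for the maps $0\to h_A$ and the codiagonals $h_A+h_A\to h_A$. The middle object is cellular. By (3.1), the two right lifting properties say that the second factor is surjective and injective on points. ∎

The next theorem is the key construction.

**Theorem 3.3 (gluing).** *Every $\mathbb M$-functor $F:\mathcal A\to\mathcal B$ with $\mathcal A$ small factors as*
$$\mathcal A\xrightarrow{J}\mathrm{Gl}(F)\xrightarrow{\pi}\mathcal B$$
*in such a way that:*

1. *$J$ is fully faithful;*
2. *for $p\in\mathrm{Gl}(F)$, every copower of $\pi p$ is the image under $\pi$ of a copower of $p$;*
3. *$J$ preserves every copower that $F$ preserves.*

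*Proof.* For $b\in\mathcal B$, let $N_b$ be the module $\mathcal B(b,F-)$. An object of $\mathrm{Gl}(F)$ is a triple $p=(b,Q,q)$ with $Q$ cellular and $q:Q\to N_b$ a module map.

Define a *$\Gamma$-map* $p\to p'=(b',Q',q')$ to be a pair
$$u\in\mathbb M(\Gamma;\mathcal B(b,b')),\qquad v\in\mathrm{Mod}(Q',\Gamma;Q)$$
satisfying
$$q(v(x,\gamma))=q'(x)\circ u(\gamma).\tag{3.2}$$
By Lemma 3.2(1), $\Gamma$-maps are represented by the pullback
$$\mathrm{Gl}(F)(p,p')=\mathcal B(b,b')\times_{\{Q',N_b\}}\{Q',Q\}.$$

The composite of $(u,v)$ with a $\Delta$-map $(u',v'):p'\to p''$ is the $(\Delta,\Gamma)$-map
$$\big(u'(\delta)\circ u(\gamma),\ v(v'(x,\delta),\gamma)\big).$$
It satisfies (3.2), since
$$q(v(v'(x,\delta),\gamma))=q'(v'(x,\delta))\circ u(\gamma)=q''(x)\circ u'(\delta)\circ u(\gamma).$$
This composition is associative, has identities $(1_b,1_Q)$, and commutes with substitution. Applied to the universal maps, it makes $\mathrm{Gl}(F)$ an $\mathbb M$-category.

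Let $\pi$ be the first projection. Put $JA=(FA,h_A,F)$ and $Jf=(Ff,\,x\circ f)$. Then $\pi J=F$.

(1) Consider a $\Gamma$-map $(u,v):p\to JA'$. By (3.1), $v$ amounts to $n(\gamma)=v(1,\gamma)\in\mathbb M(\Gamma;QA')$. Equation (3.2) reads $Fx\circ q(n(\gamma))=Fx\circ u(\gamma)$, which holds exactly when $u=qn$. Hence
$$\mathrm{Gl}(F)(p,JA')\cong QA'.\tag{3.3}$$
For $p=JA$, this is inverse to the action of $J$ on homs.

(2) Let $p=(b,Q,q)$, and let $\eta:Y\to\mathcal B(b,c)$ be a copower. Composition with $\eta$ gives a module map $N_c\to[Y,N_b]$. Form the pullback
$$R=N_c\times_{[Y,N_b]}[Y,Q].$$
Let $\rho:Q^+\to R$ be any map that is bijective on points with $Q^+$ cellular. One exists by Lemma 3.2(3). Its components are a map $q^+:Q^+\to N_c$ and an element $w\in\mathrm{Mod}(Q^+,Y;Q)$. The pullback condition says that $(\eta,w)$ is a $Y$-map $p\to p^+=(c,Q^+,q^+)$. We show that it is a copower.

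Let $(u,v):p\to p'$ be a $Y$-map. There is a unique $g\in\mathcal B_0(c,b')$ with $u(y)=g\circ\eta(y)$. A factorization of $(u,v)$ through $(\eta,w)$ is therefore a pair $(g,t)$, where $t:Q'\to Q^+$ is a module map with
$$q^+(t(x))=q'(x)\circ g,\qquad w(t(x),y)=v(x,y).$$
By (3.2), the right-hand sides define a module map $Q'\to R$. The two equations say that $t$ lifts this map through $\rho$. Exactly one such $t$ exists, by Lemma 3.2(2).

(3) Suppose that $\zeta:Y\to\mathcal A(A,C)$ and $F\zeta$ are both copowers. Form $R$ for $p=JA$ and $\eta=F\zeta$. The maps $Fx$ and $x\circ\zeta(y)$ define $\rho:h_C\to R$.

A point of $RB$ is a pair consisting of $g\in\mathcal B_0(FC,FB)$ and $k:Y\to\mathcal A(A,B)$ with $g\circ F\zeta(y)=Fk(y)$. Since $F\zeta$ is a copower, such a pair amounts to $k$ alone. Since $\zeta$ is a copower, it follows that $\rho$ is bijective on points. The copower constructed in (2) from this $\rho$ is $J\zeta$. ∎

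## 4. The marked equivalence

Call an $\mathbb M$-category $\mathcal M$ *complete* if $\mathcal M_0$ has small limits and each $\mathcal M(m,-):\mathcal M_0\to\mathbb M_1$ preserves them. A *marked* $\mathbb M$-category is a complete one with a small full subcategory satisfying (M1) and (M2). Morphisms are $\mathbb M$-functors preserving limits and marked objects.

The idea of a marking is taken from [RZ]. Steps 2 and 3 below follow the usual pattern for free completions [K, Ch. 5].

**Theorem 4.1.** *The 2-functor $(\mathcal M,\mathcal A)\mapsto\mathcal A$ is a biequivalence from marked $\mathbb M$-categories to small $\mathbb M$-categories. Every marked $\mathcal M$ has all copowers, and $\mathcal A\to\mathcal M$ preserves those that exist.*

*Proof. Step 1: existence.* Apply Theorem 3.3 to the functor from $\mathcal A$ to the terminal $\mathbb M$-category. The target has all copowers, and every functor to it preserves them. We obtain a fully faithful, copower-preserving $J:\mathcal A\to\mathcal A^\dagger$, where $\mathcal A^\dagger$ has all copowers.

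The objects of $\mathcal A^\dagger$ are the cellular modules, and $\mathcal A^\dagger(Q,Q')=\{Q',Q\}$. Its underlying category is opposite to that of cellular modules. So it is complete by Lemma 3.2(1), and it satisfies (M1). By (3.3), $\mathcal A^\dagger(Q,J-)\cong Q$ as modules, naturally in $Q$, which gives (M2). Up to equivalence, we may regard $J$ as an inclusion.

*Step 2: recognition.* Let $(\mathcal M,\mathcal A)$ be marked. By (M1) and (M2), every $N_m=\mathcal M(m,-)|_{\mathcal A}$ is cellular. Composition induces maps
$$\mathcal M(m,m')\to\{N_{m'},N_m\},$$
which define a limit-preserving $\mathbb M$-functor $N:\mathcal M\to\mathcal A^\dagger$ extending $J$.

These maps are invertible for $m'\in\mathcal A$ by (3.1), and both sides preserve limits in $m'$. So $N$ is fully faithful by (M1). Its essential image contains the representables and is closed under limits. Hence $N$ is an equivalence. This proves the assertions about copowers.

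*Step 3: morphisms.* It remains to show that, for complete $\mathcal N$, restriction is an equivalence from limit-preserving $\mathbb M$-functors $\mathcal A^\dagger\to\mathcal N$ to all $\mathbb M$-functors $F:\mathcal A\to\mathcal N$.

Call a module map $\lambda:Q\to\mathcal N(n,F-)$ a *$Q$-limit* if $u\mapsto\lambda(x)\circ u(\gamma)$ is a bijection
$$\mathbb M(\Gamma;\mathcal N(m,n))\to\mathrm{Mod}(Q,\Gamma;\mathcal N(m,F-))$$
for all $m$ and $\Gamma$. By (3.1), $FA$ is an $h_A$-limit. If $Q=\operatorname{colim}Q_i$ and $n_i$ is a $Q_i$-limit, then $\lim n_i$ is a $Q$-limit, by taking the limit of these bijections. So every cellular $Q$ has a limit $(\bar FQ,\lambda_Q)$.

For $v\in\mathrm{Mod}(Q',\Gamma;Q)$, define $\bar Fv$ by
$$\lambda_{Q'}(x)\circ(\bar Fv)(\gamma)=\lambda_Q(v(x,\gamma)).$$
By uniqueness, $\bar F$ is an $\mathbb M$-functor with $\bar FJ\cong F$. It preserves limits by the preceding paragraph. Thus restriction is essentially surjective.

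Now let $G,H:\mathcal A^\dagger\to\mathcal N$ preserve limits. The same induction shows that
$$Q\cong\mathcal A^\dagger(Q,J-)\to\mathcal N(GQ,GJ-)$$
is a $Q$-limit. Given $\theta:HJ\Rightarrow GJ$, any extension $\bar\theta$ must satisfy $Gx\circ\bar\theta_Q=\theta_B\circ Hx$ for $x$ of type $QB$. This equation defines $\bar\theta_Q$ uniquely, and gives $\bar\theta_{JA}=\theta_A$. For $f$ of type $\mathcal A^\dagger(Q,Q')$ and $x$ of type $Q'B$,
$$Gx\circ Gf\circ\bar\theta_Q=\theta_B\circ H(x\circ f)=Gx\circ\bar\theta_{Q'}\circ Hf.$$
The universal property of $GQ'$ lets us cancel $Gx$, so $\bar\theta$ is natural. Thus restriction is fully faithful. ∎

## 5. The universal completion

Adjoining copowers freely could in principle change the existing homs. Gluing shows that it does not. This use of gluing is modelled on conservativity proofs in categorical logic, such as Lafont's [La].

**Lemma 5.1.** *Let $\mathcal A$ be a small $\mathbb M$-category, $\Phi$ a set of copowers in it, and $\Sigma$ a set of pairs $\sigma=(Y,A)$ with $Y\in\mathbb M$ and $A\in\mathcal A$. There exist an $\mathbb M$-category $\mathcal A'$ with object set $O=\mathrm{ob}\mathcal A\sqcup\Sigma$, a fully faithful $\Phi$-preserving inclusion $E:\mathcal A\to\mathcal A'$, and copowers $\eta_\sigma:Y\to\mathcal A'(A,\sigma)$, such that:*

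1. *Given a $\Phi$-preserving $F:\mathcal A\to\mathcal B$ and copowers $\zeta_\sigma:Y\to\mathcal B(FA,c_\sigma)$, there is a unique $F':\mathcal A'\to\mathcal B$ with $F'E=F$, $F'\sigma=c_\sigma$ and $F'\eta_\sigma=\zeta_\sigma$.*
2. *If $G,H:\mathcal A'\to\mathcal B$ and $G$ preserves $\Phi$ and the $\eta_\sigma$, then every $\theta:GE\Rightarrow HE$ extends uniquely to $G\Rightarrow H$.*

*Proof.* Consider structures consisting of an $\mathbb M$-category with object set $O$, a functor $E$ from $\mathcal A$ to it that is the inclusion on objects, and maps $\eta_\sigma$. Require the $\eta_\sigma$ and the images of $\Phi$ to be copowers. This is a set of invertibility axioms, one for each such map and each object of $O$. By Lemma 3.1 there is an initial structure $\mathcal A'$.

The data in (1) determine a function $O\to\mathrm{ob}\mathcal B$. Pulling back the homs of $\mathcal B$ along it gives a structure, so (1) follows from initiality.

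To show that $E$ is fully faithful, factor $E=\pi J$ through $\mathrm{Gl}(E)$. By Theorem 3.3, $J$ preserves $\Phi$, and each $\eta_\sigma$ lifts to a copower of $JA$. By (1) we get $s:\mathcal A'\to\mathrm{Gl}(E)$ with $sE=J$, and uniqueness gives $\pi s=1$.

On homs between objects of $\mathcal A$, the map $s$ is split monic because $\pi s=1$. It is split epic because $sE=J$ is invertible. So $s$ is invertible on these homs, and hence so is $E$.

For (2), the component $\theta_\sigma$ must satisfy
$$\theta_\sigma\circ G\eta_\sigma(y)=H\eta_\sigma(y)\circ\theta_A.$$
This defines it uniquely, since $G\eta_\sigma$ is a copower. To prove naturality, let $\mathcal D(z,z')\to\mathcal A'(z,z')$ be the equalizer of $\theta_{z'}\circ Gf$ and $Hf\circ\theta_z$. These subobjects contain the identities and are closed under composition. The maps $E$ and $\eta_\sigma$ factor through them.

Let $\eta:Y\to\mathcal D(A,C)$ be one of the specified maps, and let $k:Y\to\mathcal D(A,z)$. There is a unique $g\in\mathcal A'_0(C,z)$ with $k(y)=g\circ\eta(y)$. Then
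$$\theta_z\circ Gg\circ G\eta(y)=Hg\circ H\eta(y)\circ\theta_A=Hg\circ\theta_C\circ G\eta(y).$$
Since $G\eta$ is a copower, $g$ lies in $\mathcal D$. So $\eta$ is a copower in $\mathcal D$, and $\mathcal D$ is a structure. By initiality, the monomorphism $\mathcal D\to\mathcal A'$ has a section and is therefore invertible. Hence $\theta$ is natural. ∎

**Theorem 5.2.** *Let $K$ be a class of objects of $\mathbb M$, let $\mathcal A$ be small, and let $\Phi$ be a set of copowers in $\mathcal A$ by objects of $K$. There is a fully faithful $\Phi$-preserving functor $\mathcal A\to\mathcal A_K[\Phi]$ into an $\mathbb M$-category with all $K$-copowers, with the following property. For every $\mathcal B$ with $K$-copowers, restriction is an equivalence from $K$-copower-preserving functors $\mathcal A_K[\Phi]\to\mathcal B$ to $\Phi$-preserving functors $\mathcal A\to\mathcal B$. If $K$ is a set, then $\mathcal A_K[\Phi]$ is small.*

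*Proof.* Write $K$ as an increasing union of sets $K_\alpha$ indexed by the ordinals. If $K$ is a set, take $K_\alpha=K$ and use only $\alpha<\omega$.

Start with $(\mathcal A^0,\Phi^0)=(\mathcal A,\Phi)$. Obtain $\mathcal A^{\alpha+1}$ from $(\mathcal A^\alpha,\Phi^\alpha)$ by Lemma 5.1 with $\Sigma=K_\alpha\times\mathrm{ob}\mathcal A^\alpha$. Let $\Phi^{\alpha+1}$ consist of $\Phi^\alpha$ and the new $\eta_\sigma$. Regard $\mathcal A^\alpha$ as a full subcategory of $\mathcal A^{\alpha+1}$, take unions at limit stages, and let $\mathcal A_K[\Phi]$ be the union of all the stages.

The copower property is tested one target object at a time, so it survives these unions. Every pair $(Y,A)$ with $Y\in K$ is treated at some stage. Hence all $K$-copowers exist.

Choosing copowers in $\mathcal B$ and using Lemma 5.1(1) recursively, we extend any $\Phi$-preserving functor to one that preserves every $\Phi^\alpha$. This extension preserves all $K$-copowers, since copowers are unique up to isomorphism. Natural transformations extend uniquely by Lemma 5.1(2) and induction. ∎

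## 6. Necessity of closedness

In this section $\mathcal V$ is presentable with absorbing initial object. Let $\mathbb M$ be $\mathbb S(\mathcal V)$ or, if $\mathcal V$ is monoidal, the multicategory of $\mathcal V$ with $U=I$. In both cases:

* every object is a $U$-bimodule in $\mathbb M$, and every multimap is multilinear;
* there is an object $0$ such that $\mathbb M(\Gamma;Z)$ is a singleton whenever $0$ occurs in $\Gamma$. In $\mathbb S(\mathcal V)$ it is $0^\circ$.

**Proposition 6.1.** *Fix $Y\in\mathbb M$. Suppose every small $\mathbb M$-category embeds fully faithfully in one with all copowers by $Y$. Then $\mathbb M(-,Y;Z)$ takes small colimits to limits, for every $Z$.*

*Proof.* Coproducts and pushouts generate all colimits, so it suffices to treat a diagram $(X_d)$ indexed by a poset $D$. Write $\tau$ for its transition maps and $\iota_d:X_d\to L$ for its colimit. Let $f_d:(X_d,Y)\to Z$ be a compatible family. We must show that it extends uniquely to $(L,Y)\to Z$.

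*Existence.* Let $P$ be the poset $D^{op}$ with a new least element $A$ and a new greatest element $B$. Define an $\mathbb M$-category $\mathcal A$ with object set $P$. Put $\mathcal A(p,q)=0$ unless $p\le q$, put
$$\mathcal A(A,d)=Y,\qquad\mathcal A(d,B)=X_d,\qquad\mathcal A(A,B)=Z,$$
and let all remaining homs be $U$. Composition is forced except along chains $p\le q\le q'$, where we define it as follows.

* For $A<d<B$, it is $f_d$.
* For $e\le d<B$ with $d,e\in D$, it is $\tau(x\cdot u):(X_d,U)\to X_e$.
* In all other cases it is the action of $U$.

The identities are the unit of $U$. Associativity need only be checked along chains. For $A<e\le d<B$ it reads
$$f_e(\tau(x\cdot u),y)=f_d(x,u\cdot y),$$
which follows from compatibility and multilinearity. The other cases follow directly from the bimodule laws, multilinearity and functoriality of $\tau$.

Embed $\mathcal A$ in $\mathcal B$ having a copower $\eta:Y\to\mathcal B(A,C)$. Let $c_d\in\mathcal B_0(C,d)$ correspond to the identity $Y\to\mathcal A(A,d)$. For $e\le d$ in $D^{op}$, the unit of $U$ gives a morphism $e\to d$, whose composite with $c_e$ is $c_d$ by uniqueness.

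The maps $x\circ c_d:X_d\to\mathcal B(C,B)$ therefore form a cocone, and induce $t:L\to\mathcal B(C,B)$. Put $f(x,y)=t(x)\circ\eta(y)$. Then
$$f(\iota_dx,y)=x\circ c_d\circ\eta(y)=f_d(x,y).$$

*Uniqueness.* We use a device from the theory of weak limits [FS]. Suppose $f$ and $f'$ both extend the family. Adjoin to $D$ two incomparable elements above all of $D$, and send both to $L$, with transition maps $\iota_d$. The enlarged diagram still has colimit $L$, with identity coprojections at the two new elements. The family $(f_d,f,f')$ is compatible, so it has an extension by the first part. That extension equals both $f$ and $f'$. ∎

## 7. Proofs of the main theorems, and examples

**Proof of Theorem B.** Assume (1). By Theorem A, §§3–5 apply to $\mathbb M=\mathbb S(\mathcal V)$.

In a hommed actegory, $\underline{\mathcal M}(m,-)$ is a right adjoint. So if the underlying category is complete, the corresponding $\mathbb S(\mathcal V)$-category is complete in the sense of §4. Conversely, marked $\mathbb S(\mathcal V)$-categories have all copowers by Theorem 4.1. Campbell's theorem therefore identifies them with marked hommed actegories, and Theorem 4.1 gives (2).

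Theorem 5.2 with $K=\{(TX)^\circ:X\in\mathcal V\}$, together with Campbell's theorem, gives (3). Each of (2) and (3) plainly implies (4).

Now assume (4), and that $0$ is absorbing. By (2.3), the functor $(-)^\circ$ is a left adjoint. Propositions 2.1 and 6.1 then show that $\mathrm{Bim}(-,TY;Z)$ takes colimits to limits for every $Y\in\mathcal V$.

For an arbitrary $I$-module $Y$, the canonical coequalizer $T^2Y\rightrightarrows TY\to Y$ is split in $\mathcal V$. So every $X\otimes-$ preserves it. Also, a map $X\otimes Y\to Z$ is a bimorphism exactly when its composite with $X\otimes TY\to X\otimes Y$ is, because $TY\to Y$ is a module map that is split epic in $\mathcal V$. We obtain an equalizer
$$\mathrm{Bim}(-,Y;Z)\to\mathrm{Bim}(-,TY;Z)\rightrightarrows\mathrm{Bim}(-,T^2Y;Z).$$
Thus $\mathrm{Bim}(-,Y;Z)$ takes colimits to limits. Since $\mathcal V^I$ is locally presentable, it is representable. This proves (1).

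For ordinary enrichment over a monoidal $\mathcal V$, take $\mathbb M$ to be the multicategory of $\mathcal V$. It is presentable, and is closed exactly when (1) holds (Example 7.2). Apply Theorems 4.1 and 5.2 and Proposition 6.1, with the monoidal form of Campbell's theorem recalled in §1. ∎

**Proof of Theorem C.** Day convolution makes $\widehat{\mathcal V}=[\mathcal V^{op},\mathbf{Set}]$ left skew-monoidal, with tensor cocontinuous in each variable [S; C, §4]. It is presentable and closed, hence module-closed (Example 7.2).

By the Yoneda lemma, the structure maps of a skew $\mathcal V$-proactegory amount to natural families
$$P(X,B;C)\times P(Y,A;B)\to P(X\otimes Y,A;C),\qquad 1\to P(I,A;A).$$
Put $\underline{\mathcal A}(A,B)=P(-,A;B)$. By the definition of convolution, these families are exactly the maps $M$ and $j$ of a skew $\widehat{\mathcal V}$-category, and the three axioms on each side correspond. The same holds for 1-cells and 2-cells. So skew $\mathcal V$-proactegories are skew $\widehat{\mathcal V}$-categories, and their copowers are the copowers by representables.

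Apply Theorem 5.2 to $\mathbb S(\widehat{\mathcal V})$. Take $K$ to be the set of objects $(TR)^\circ$ for $R=\mathcal V(-,X)$, and $\Phi$ to be the set of all $K$-copowers in $\mathcal A$. The enriched categories with all $K$-copowers are the skew $\mathcal V$-actegories, so this gives the bireflection with fully faithful unit.

If $\mathcal A$ has all copowers, induction along the construction shows that every adjoined object is isomorphic to an object of $\mathcal A$. The unit is then an equivalence. The converse is clear. ∎

**Example 7.1 (non-invertible actions are unavoidable).** Let $\mathcal V=\mathbf{Cat}$. Let $\mathcal A$ be the 2-category with one object $A$, one 1-cell, and group of 2-cells $\mathbb Z/2$. Then $A$ is the copower of $A$ by the empty category.

In a tensored 2-category, any copower $C$ by the empty category has all hom-categories out of $C$ terminal. So no embedding of $\mathcal A$ in a tensored 2-category preserves this copower. The embeddings of Theorem B do preserve it.

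**Example 7.2 (the closedness condition).** Suppose $\mathcal V$ is presentable and closed. Then $\mathcal V^I\to\mathcal V$ creates colimits. The set $\mathrm{Bim}(X,Y;Z)$ is an equalizer of maps
$$\mathcal V(X\otimes Y,Z)\rightrightarrows\mathcal V((X\otimes I)\otimes Y,Z)\times\mathcal V((X\otimes Y)\otimes I,Z),$$
so it takes colimits in $X$ to limits. Hence $\mathcal V$ is module-closed.

Theorem B therefore applies to every tensor $X\otimes QY$ obtained from an accessible monoidal comonad $Q$ on a locally presentable biclosed monoidal category. This includes the base for cartesian differential categories in [GL]. It also applies to the skew structure on groups in [C]. Cocontinuity in the second variable is not needed.

If $r$ is invertible, every object has the unique $I$-module structure $r^{-1}$. The axioms $(1\otimes l)a(r\otimes1)=1$ and $ar=1\otimes r$ then make every map a bimorphism. So module-closed means closed in this case.

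In general the two conditions differ. On $\mathbf{Set}$, take $I=1$ and $X\otimes Y=\|X\|\times Y$, where $\|X\|$ is the image of $X\to1$. This is the skew structure induced by the opmonoidal monad $\|{-}\|$ [LS]. It is presentable, and it is not closed because $-\otimes1$ does not preserve coproducts. Its $I$-modules are the sets with at most one element, and implication represents $\mathrm{Bim}(-,Y;Z)$. So it is module-closed.
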